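\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\dS}{\mathbb{S}}
\newcommand{\PG}{\mathrm{PG}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{example}{Example}

\begin{document}

\title{Partial $k$-Parallelisms from $2\times 2$ Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many $k$-spreads of $\PG(n,q)$ can be chosen so that no two have a
member in common? For $n>k\geq 1$ and $k+1$ dividing $n+1$, Etzion showed
that two can always be chosen, and that $2^{k+1}-1$ can be chosen when
$q=2$. We give one short proof of both statements. A single formula defines
$\frac{q^{k+1}-1}{q-1}$ spreads for all these parameters, and a $2\times2$
determinant shows that they are pairwise disjoint.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

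A \emph{$k$-spread} of the projective space $\PG(n,q)$ is a partition of its
points into subspaces of projective dimension $k$. Such partitions exist
precisely when $k+1$ divides $n+1$. If $k=0$ or $k=n$ there is only one of
them, so we assume throughout that $n>k\geq1$. Two $k$-spreads are
\emph{disjoint} if no subspace belongs to both. A family of pairwise disjoint
$k$-spreads is a \emph{partial $k$-parallelism}, and it is a
\emph{$k$-parallelism} if it uses every $k$-subspace.

The classical parallelisms consist of lines. Baker~\cite{Bak76} constructed
them in $\PG(n,2)$ for odd $n$, and Beutelspacher~\cite{Beu74} in
$\PG(2^i-1,q)$ for $i\geq2$. Partial $1$-parallelisms in the remaining odd
dimensions were studied in~\cite{Beu90}. For arbitrary $k$,
Etzion~\cite{Etz15} asked how large a partial $k$-parallelism can be. He
proved that, whenever $k+1$ divides $n+1$, there are two disjoint $k$-spreads
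in $\PG(n,q)$ and $2^{k+1}-1$ pairwise disjoint $k$-spreads in $\PG(n,2)$.
His proof starts from lifted rank-metric codes and has three parts: a
construction in $\PG(2k+1,2)$, another in $\PG(2k+1,q)$ for $q>2$, and a
recursion on $n$, which uses a parallelism of the complement of a subspace.

A second approach is due to Zhang and Zhou~\cite{ZhZh20}. By estimating the
independence number of a Cayley graph on $\mathrm{GL}(n+1,q)$, they proved
that there are more than
\[
\frac{q^{k+1}-1}{q^{n+1}-1}\genfrac{[}{]}{0pt}{}{n}{k}_q
\]
pairwise disjoint $k$-spreads, the last factor being a Gaussian coefficient.
For $k\geq2$ this improves considerably on Etzion's bounds. For $k=1$,
however, the expression lies between $1$ and $1+1/q$, and it guarantees only
two spreads. To obtain all of Etzion's theorem in this way, one needs a
further argument for the lines of $\PG(n,2)$, such as a finer count or
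Baker's theorem.

In this paper we write down $\frac{q^{k+1}-1}{q-1}$ pairwise disjoint
$k$-spreads, one for each hyperplane $H$ of the $\F_q$-vector space
$\F_{q^{k+1}}$. In the spread attached to $H$, every member but one has the
property that the determinants of its pairs of vectors form exactly the set
$H$. Such a member therefore identifies its spread. The proof is the same for
all $q$, $k$, and $n$. It needs no induction, no counting estimate, and no
result beyond elementary linear algebra. Its simplicity is our contribution;
the number of spreads does not improve on~\cite{Beu90} for $k=1$ or
on~\cite{ZhZh20} for $k\geq2$.

The building blocks are known. We work in the usual model of field
reduction~\cite{LaVa15}. Our subspaces are copies of the graph of the trace
map, and their linear sets are known as Baer sublines for $k=1$ and as clubs
for $k\geq2$; see~\cite{FaSz06,LaZa16}. When $n=2k+1$, each of our spreads
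is, in suitable coordinates, a lifted coset of a rank-metric code together
with one more subspace, as in~\cite{EtSi13,Etz15}. Both~\cite{Etz15}
and~\cite{ZhZh20} obtain disjoint spreads by moving one spread with linear
maps. Line spreads built by treating the lines through a point of
$\PG(m-1,q^2)$ one at a time appear, for another purpose, in~\cite{BCMP26}.
The step for which we know no earlier source is the use of the set of
determinants to keep the spreads apart.

Section~\ref{sec:representation} fixes the model of $\PG(n,q)$ and defines
the determinant of two vectors. Section~\ref{sec:construction} contains the
construction and the proof. Section~\ref{sec:conclusion} closes with two
questions.

\section{Representation of subspaces, spreads, and determinants}
\label{sec:representation}

Write $n+1=m(k+1)$, where $m\geq2$, and let $K=\F_{q^{k+1}}$. As a vector
space over $\F_q$, the set $V=K^m$ has dimension $n+1$. A $k$-spread of
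$\PG(n,q)$ is thus a set of $(k+1)$-dimensional $\F_q$-subspaces of $V$ which
covers every nonzero vector exactly once.

For $x,y\in V$, list the minors $x_iy_j-x_jy_i$, $1\leq i<j\leq m$, in
lexicographic order of $(i,j)$. Let $[x,y]\in K$ be the first nonzero entry
of this list, and let $[x,y]=0$ if there is none. For $m=2$ this is the
ordinary determinant. For larger $m$ it is not bilinear, but it keeps the two
properties that we need. First, $[x,y]=0$ if and only if $x$ and $y$ are
linearly dependent over $K$. Second,
\begin{equation}
\label{eq:det}
[ax+by,\;cx+dy]=(ad-bc)\,[x,y]\qquad\text{for all } a,b,c,d\in K,
\end{equation}
because the substitution multiplies every minor in the list by $ad-bc$.

\section{A construction for every $q$ and $n+1=m(k+1)$}
\label{sec:construction}

Let $f:K\to\F_q$ be a nonzero $\F_q$-linear map and let $w\in V$ be a nonzero
vector. For each $v\in V$ with $[v,w]=1$, put
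\[
X_v=\{\,tv+f(t)w ~:~ t\in K\,\},
\]
and define
\[
\dS(f,w)=\{Kw\}\cup\{\,X_v ~:~ v\in V,\ [v,w]=1\,\}.
\]

\begin{lemma}
\label{lem:spread}
$\dS(f,w)$ is a $k$-spread.
\end{lemma}
\begin{proof}
If $[v,w]=1$, then (\ref{eq:det}) gives $[tv+f(t)w,\,w]=t$. Hence the
$\F_q$-linear map $t\mapsto tv+f(t)w$ is injective, and its image $X_v$ is a
$(k+1)$-dimensional subspace which meets $Kw$ only in $0$. Now let
$x\notin Kw$ and put $t=[x,w]\neq0$. By the same identity, $x\in X_v$ if and
only if $v=t^{-1}(x-f(t)w)$. This vector satisfies $[v,w]=1$
by~(\ref{eq:det}), so $x$ lies in exactly one $X_v$.
\end{proof}

\begin{lemma}
\label{lem:kernel}
Every member $X_v$ of $\dS(f,w)$ satisfies
$\{\,[x,y] ~:~ x,y\in X_v\,\}=\ker f$.
\end{lemma}
\begin{proof}
For $s,t\in K$, equation (\ref{eq:det}) gives
\[
[\,tv+f(t)w,\;sv+f(s)w\,]=tf(s)-sf(t).
\]
The image of this element under $f$ is $f(t)f(s)-f(s)f(t)=0$. Conversely,
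every $t\in\ker f$ is obtained by choosing $s$ with $f(s)=1$.
\end{proof}

\begin{theorem}
\label{thm:main}
If $n>k\geq1$ and $k+1$ divides $n+1$, then $\PG(n,q)$ has
$M=\frac{q^{k+1}-1}{q-1}$ pairwise disjoint $k$-spreads.
\end{theorem}
\begin{proof}
The $\F_q$-space $K$ has $M$ hyperplanes. Write them as
$\ker f_1,\ldots,\ker f_M$. Choose distinct elements $c_1,\ldots,c_M$ of $K$
and put $w_i=(1,c_i,0,\ldots,0)$, so that $Kw_1,\ldots,Kw_M$ are distinct.
By Lemma~\ref{lem:spread}, each $\dS(f_i,w_i)$ is a $k$-spread.

A member $X$ of $\dS(f_i,w_i)$ determines $i$. Indeed, consider the set
$D=\{[x,y] : x,y\in X\}$, which depends only on $X$. By
Lemma~\ref{lem:kernel}, either $D=\{0\}$ and $X=Kw_i$, or $D=\ker f_i$, which
is not $\{0\}$ since $k\geq1$. Hence no two of the spreads share a member.
\end{proof}

Since $M\geq q+1>2$, and $M=2^{k+1}-1$ when $q=2$, both parts of Etzion's
theorem follow.

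\begin{cor}[Etzion~\cite{Etz15}]
Let $n>k\geq1$ and let $k+1$ divide $n+1$. Then $\PG(n,q)$ has two disjoint
$k$-spreads for every prime power $q$, and $\PG(n,2)$ has $2^{k+1}-1$
pairwise disjoint $k$-spreads.
\end{cor}

\begin{example}
For the lines of $\PG(3,2)$ we have $K=\{0,1,\alpha,\beta\}$, where
$\beta=\alpha^2=\alpha+1$. Take the hyperplanes $\{0,1\}$, $\{0,\alpha\}$,
$\{0,\beta\}$. Any three pairwise independent vectors can serve as the
$w_i$, and we take $(0,1)$, $(1,0)$, $(1,1)$. The resulting spreads are the
columns below, where a line is given by its nonzero vectors and $xy$ stands
for $(x,y)$.
\[
\begin{array}{c|c|c}
\{01,\,0\alpha,\,0\beta\} & \{10,\,\alpha0,\,\beta0\} &
\{11,\,\alpha\alpha,\,\beta\beta\}\\ \hline
\{10,\,\alpha1,\,\beta1\} & \{11,\,0\alpha,\,1\beta\} &
\{10,\,1\beta,\,0\beta\}\\
\{11,\,\alpha\beta,\,\beta\alpha\} & \{01,\,\alpha\alpha,\,\alpha\beta\} &
\{01,\,\beta1,\,\beta0\}\\
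\{1\alpha,\,\alpha\alpha,\,\beta0\} & \{\beta1,\,\beta\alpha,\,0\beta\} &
\{\beta\alpha,\,\alpha0,\,1\alpha\}\\
\{1\beta,\,\alpha0,\,\beta\beta\} & \{\alpha1,\,1\alpha,\,\beta\beta\} &
\{\alpha\beta,\,0\alpha,\,\alpha1\}
\end{array}
\]
The top row consists of the lines $Kw_i$, on which the determinant vanishes.
On any other line, two distinct nonzero vectors have determinant $1$,
$\alpha$, or $\beta$, according to the column.
\end{example}

\section{Conclusions and open problems}
\label{sec:conclusion}

The existence of two disjoint $k$-spreads for every $q$, and of $2^{k+1}-1$
for $q=2$, are instances of one statement: the hyperplanes of $\F_{q^{k+1}}$
index a partial $k$-parallelism of $\PG(n,q)$. The construction suggests two
questions, of which the second seems the harder.

\begin{enumerate}
\item Can a finer invariant than the set of determinants separate
$\frac{q^{n+1}-1}{q^{k+1}-1}$ spreads of a similar shape when $k\geq2$, one
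through each subspace $Kw$?

\item Is there an explicit construction which attains the bound of Zhang and
Zhou for all $k\geq2$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Bak76}
R.~D. Baker, Partitioning the planes of $AG_{2m}(2)$ into 2-designs,
\emph{Discrete Math.} 15 (1976), 205--211.

\bibitem{BCMP26}
D.~Bartoli, A.~Cossidente, G.~Marino, and F.~Pavese, Line spreads of
$\mathcal{W}(2n-1,q)$, $q$ even, arXiv:2610.23664 (2026).

\bibitem{Beu74}
A.~Beutelspacher, On parallelisms in finite projective spaces,
\emph{Geom. Dedicata} 3 (1974), 35--40.

\bibitem{Beu90}
A.~Beutelspacher, Partial parallelisms in finite projective spaces,
\emph{Geom. Dedicata} 36 (1990), 273--278.

\bibitem{Etz15}
T.~Etzion, Partial $k$-parallelisms in finite projective spaces,
\emph{J. Combin. Des.} 23 (2015); arXiv:1302.3629.

\bibitem{EtSi13}
T.~Etzion and N.~Silberstein, Codes and designs related to lifted MRD codes,
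\emph{IEEE Trans. Inform. Theory} 59 (2013), 1004--1017.

\bibitem{FaSz06}
S.~L. Fancsali and P.~Sziklai, About maximal partial 2-spreads in
$\PG(3m-1,q)$, \emph{Innov. Incidence Geom.} 4 (2006), 89--102.

\bibitem{LaVa15}
M.~Lavrauw and G.~Van de Voorde, Field reduction and linear sets in finite
geometry, in \emph{Topics in Finite Fields}, Contemp. Math. 632, Amer. Math.
Soc., 2015; arXiv:1310.8522.

\bibitem{LaZa16}
M.~Lavrauw and C.~Zanella, Subspaces intersecting each element of a regulus
in one point, Andr\'e--Bruck--Bose representation and clubs,
\emph{Electron. J. Combin.} 23(1) (2016), P1.37.

\bibitem{ZhZh20}
T.~Zhang and Y.~Zhou, New lower bounds for partial $k$-parallelisms,
\emph{J. Combin. Des.} 28 (2020); arXiv:1910.09178.

\end{thebibliography}

\end{document}
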